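\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\df}{:=}
\newcommand{\To}{\longrightarrow}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\prim}{\mathrm{pr}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

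\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Wild automorphisms of smooth hypersurfaces]{Representations on the cohomology of smooth projective hypersurfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J70, 14F20; Secondary 14C17, 14G17, 14J50, 20C15}

\begin{abstract}
We determine the character of the linear automorphism group of a smooth projective hypersurface on its $\ell$-adic cohomology, in every characteristic $p$ and every degree. The known formula, due to Ch\^enevert, covers the automorphisms of order prime to $p$. For the others, eigenvalue multiplicities have to be replaced by numbers of Jordan blocks. The result is derived from a trace formula valid for all smooth complete intersections. As a consequence, Gorinov's bound on the order of the automorphism group is extended to the $p$-part when $p$ does not divide the degree.
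\end{abstract}

\maketitle

Let $X \subset \PP(V)$ be a smooth hypersurface of dimension $n$ and degree $d$ over an algebraically closed field $K$ of characteristic $p \geq 0$. A projective transformation $\sigma$ preserving $X$ has a representative $g \in \GL(V)$ that fixes the equation of $X$. For $K = \CC$, Ch\^enevert \cite[Th.~2.2 and Cor.~2.5]{Chenevert} computed the trace of $\sigma$ on each Hodge piece of the primitive cohomology, and found that these traces add up to
\begin{equation} \label{tame}
\tr(\sigma^*, \h^n_\prim(X)) = \frac{(-1)^n}{d} \sum_{\alpha^d = 1} (1-d)^{m_\alpha},
\end{equation}
where $m_\alpha$ is the multiplicity of the eigenvalue $\alpha$ of $g$. There are versions of this result for cyclic covers \cite[\S 10]{BvG} and for hypersurfaces in toric varieties \cite{Stapledon}. In positive characteristic the computation goes through for \emph{tame} automorphisms, those of order prime to $p$, and Javanpeykar and Loughran \cite{JL} used it to show that these act faithfully on $\ell$-adic cohomology. They also point out that it breaks down for \emph{wild} automorphisms, whose fixed schemes need not be smooth. Faithfulness in the wild case is treated in \cite{CPZ} by deformation theory, which does not give the traces.

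The purpose of this paper is to remove the tameness hypothesis. Let $q$ be the largest power of $p$ dividing $d$, with $q = 1$ if $p = 0$, and let $m_{\alpha,j}$ be the number of Jordan blocks of $g$ with eigenvalue $\alpha$ and size at least $j$. We prove that, \emph{for all $p$, $d$ and $\sigma$,}
\begin{equation} \label{wild}
\tr(\sigma^*, \h^n_\prim(X)) = \frac{(-1)^n}{d} \sum_{\alpha^d = 1} \, \sum_{j=1}^{q} \, (1-d)^{m_{\alpha,j}}
\end{equation}
(Theorem \ref{th_main}). Like (\ref{tame}), this is an average of $d$ terms. A root of $T^d - 1$ now has multiplicity $q$, and it accounts for the first $q$ layers of its generalized eigenspace. The total character is all that one can ask for in general, since in characteristic $p$ it need not split according to the Hodge numbers.

Formula (\ref{wild}) comes out of a study of complete intersections, carried out in the first section. We start from the logarithmic Lefschetz formula of Kato and Saito \cite{KS}. The key observation is that, although the fixed scheme of $X$ depends on the equations in a complicated way, the \emph{logarithmic} fixed scheme attached to the complement of $X$ only depends on how the equations transform. This gives a trace formula for every linear automorphism of every smooth complete intersection (Corollary \ref{cor_general}). When the equations can be chosen to span a $g$-stable space, which is automatic if they have the same degree, we evaluate it in closed form (Theorem \ref{main_formula}). One would like the Jordan forms of $g$ on the variables and on the equations to determine the trace for all complete intersections. Two K3 surfaces in characteristic $2$ show that this is false (Proposition \ref{prop_K3}).

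The second section specializes to hypersurfaces. In the third we draw the following consequence (Theorem \ref{th_order}):
\begin{quote}
If $n \geq 1$, $d \geq 3$ and $p \nmid d$, the order of the linear automorphism group of $X$ divides
$$ \frac{1}{d} \prod_{i=1}^{n+2} (d-1)^{i-1} \big( (d-1)^i - (-1)^i \big). $$
\end{quote}
Gorinov \cite[Th.~4]{Gorinov} proved this for the prime-to-$p$ part of the order, and notes that his method says nothing about the $p$-part. This application is the only result of the paper that needs $p \nmid d$.

Throughout, $\ell$ is a prime invertible in $K$, and cohomology is \'etale cohomology with coefficients in $\QQ_\ell$. For an integer $e \geq 1$ we write $q(e)$ for the largest power of $p$ dividing $e$, and put $q(e) = 1$ if $p = 0$. Automorphisms are not assumed to have finite order.

\section{Logarithmic Lefschetz formulae for complete intersections}

We first recall the logarithmic Lefschetz formula (Theorem \ref{th_log}). We then apply it to the zero locus of an invariant section of a vector bundle (Theorem \ref{th_zero}), and compute the outcome for complete intersections.

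\subsection*{Lefschetz numbers and canonical classes}

The \emph{Lefschetz number} of an automorphism $\sigma$ of a variety $U$ is
$$ \chi(U,\sigma) \df \sum_i (-1)^i \tr \big( \sigma^*, \h^i_c(U) \big). $$
It is additive for the decomposition of $U$ into a stable closed subset and its complement. If $Y$ is smooth and projective, $\chi(Y,\sigma)$ is the intersection number of the graph of $\sigma$ with the diagonal \cite[VI.12.3]{Milne}. Their scheme-theoretic intersection is the \emph{fixed scheme} $Y_\sigma$.

Let $s(Z,M)$ denote the Segre class of a closed subscheme $Z$ of a variety $M$. It lies in the Chow group of $Z$, which is also that of $Z_{\mathrm{red}}$. We write $\int$ for the degree of the zero-dimensional part of a class. The following facts are taken from \cite{Fulton}.

\begin{itemize}
\item[(F1)] If $M$ is smooth, the \emph{canonical class} $c_*(Z) \df c(T_M) \cap s(Z,M)$ depends only on the scheme $Z$ and not on its embedding. For smooth $Z$ it equals $c(T_Z) \cap [Z]$ (Example 4.2.6).
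\item[(F2)] If $Y'$ and $Y''$ are smooth subvarieties of complementary dimensions in a smooth projective variety, and $N_{Y'}$ is the normal bundle of $Y'$, then $Y' \cdot Y'' = \int c(N_{Y'}) \cap s(Y' \cap Y'', Y'')$ (Proposition 6.1).
\item[(F3)] Let $T$ be an effective Cartier divisor on $M$ with $\OO(T)$ trivial. If $Z, Z' \subsetneq M$ have ideals satisfying $\cI_Z = \cI_T \, \cI_{Z'}$, then $s(Z,M) = [T] + s(Z',M)$ (a special case of Proposition 9.2).
\end{itemize}

\subsection*{The logarithmic Lefschetz formula}

Let $\sigma$ be an automorphism of a smooth connected projective variety $Y$, and let $D$ be a smooth $\sigma$-stable divisor, possibly empty. If $z$ is an equation of $D$ near a fixed point, then $\sigma^* z / z$ is a unit there, and its restriction to $Y_\sigma$ does not depend on $z$. The \emph{logarithmic fixed scheme} $Y_{\sigma,D}$ is the closed subscheme of $Y_\sigma$ on which this unit equals $1$.

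The next statement is a special case of the trace formula of Kato and Saito \cite[Th.~2.3.4]{KS}. We include a direct proof of the form that we need.

\begin{theorem}[Logarithmic Lefschetz formula] \label{th_log}
We have
$$ \chi(Y \setminus D, \sigma) = \int (1 + D)^{-1} \cap c_*(Y_{\sigma,D}). $$
\end{theorem}

\begin{proof}
Let $b: B \to Y \times Y$ be the blow-up along $D \times D$. Let $i: E \to B$ be its exceptional divisor, which is a $\PP^1$-bundle $\rho: E \to D \times D$. The diagonal $\Delta$ and the graph $\Gamma$ of $\sigma$ meet $D \times D$, as schemes, in the diagonal $\Delta_D$ and the graph $\Gamma_D$ of $\sigma|_D$. These are smooth divisors on $\Delta$ and $\Gamma$. Hence the strict transforms $\widetilde{\Delta}$ and $\widetilde{\Gamma}$ are identified with $Y$ by the first projection, and each meets $E$ transversally along $D$. The blow-up formula \cite[Th.~6.7]{Fulton} reads here
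$$ b^*[\Delta] = [\widetilde{\Delta}] + i_* \rho^* [\Delta_D]. $$
Since $b_*[\widetilde{\Gamma}] = [\Gamma]$ and $\rho_* i^* [\widetilde{\Gamma}] = [\Gamma_D]$, the projection formula gives
$$ \widetilde{\Delta} \cdot \widetilde{\Gamma} = \Delta \cdot \Gamma - \Delta_D \cdot \Gamma_D = \chi(Y,\sigma) - \chi(D,\sigma) = \chi(Y \setminus D, \sigma). $$

We now compute the left-hand side by (F2). Let $z$ be an equation of $D$ near a fixed point, and let $z_1, z_2$ be its pullbacks to $Y \times Y$. In the chart $z_2 = w z_1$ of $B$, the variety $\widetilde{\Delta}$ is defined by the equations of $\Delta$ together with $w = 1$, while $\widetilde{\Gamma}$ is parametrized by $y \mapsto (y, \sigma y, (\sigma^* z / z)(y))$. Thus $\widetilde{\Delta} \cap \widetilde{\Gamma} = Y_{\sigma,D}$.

It remains to find the Chern class of $N_{\widetilde{\Delta}}$. By \cite[Lemma 15.4]{Fulton} there is an exact sequence
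$$ 0 \To T_B \To b^* T_{Y \times Y} \To i_* \cQ \To 0, \qquad \cQ = \rho^* N_{D \times D} \big/ \OO_E(E), $$
and by transversality it stays exact on $\widetilde{\Delta}$. On $\widetilde{\Delta} \cap E = D$ the line bundle $\cQ$ is a quotient of $\OO_D(D)^{\oplus 2}$ by $\OO_D(D)$, so it is isomorphic to $\OO_D(D)$. As a sheaf on $Y$, the latter has Chern class $1 + D$. Therefore $c(N_{\widetilde{\Delta}}) = c(T_Y)(1+D)^{-1}$, and the theorem follows.
\end{proof}

\subsection*{Zero loci of invariant sections}

For a coherent sheaf $\cF$, put $\PP^\vee(\cF) \df \Proj \Sym \cF$. Suppose that $\cF$ is a vector bundle of rank $r \geq 1$ on $Y$, endowed with an isomorphism $\phi: \sigma^* \cF \to \cF$. Over the fixed scheme, $\phi$ is an endomorphism, so we may form the sheaf of coinvariants
$$ \cF_\sigma \df \Coker \big( \phi - 1 : \cF|_{Y_\sigma} \To \cF|_{Y_\sigma} \big). $$
Then $\PP^\vee(\cF_\sigma)$ is a closed subscheme of the projective bundle $\widehat{Y} \df \PP^\vee(\cF)$. Let $\xi$ be the first Chern class of the tautological quotient $\OO_{\widehat{Y}}(1)$ of $\cF$.

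\begin{theorem} \label{th_zero}
Let $f$ be a section of $\cF$ that is transversal to the zero section and satisfies $\phi(\sigma^* f) = f$, and let $X$ be its zero locus. Then
$$ \chi(Y \setminus X, \sigma) = \int (1 + \xi)^{-1} \cap c_* \big( \PP^\vee(\cF_\sigma) \big). $$
\end{theorem}

Note that the right-hand side does not involve $f$.

\begin{proof}
We use the Cayley trick to pass from $X$ to a divisor. Let $Y^\circ$ be the variety of pairs $(y,\eta)$, where $\eta$ is a nonzero linear form on the fiber of $\cF$ at $y$. It is a $\Gm$-torsor over $\widehat{Y}$. The automorphism
$$ \tau(y,\eta) \df (\sigma y, \eta \circ \phi_y) $$
of $Y^\circ$ induces an automorphism $\widehat{\sigma}$ of $\widehat{Y}$, and it preserves the function $F(y,\eta) \df \eta(f(y))$. Hence $F = 0$ defines a $\widehat{\sigma}$-stable divisor $D \subset \widehat{Y}$ of class $\xi$. This divisor is smooth. Indeed, if $f(y) \neq 0$ then $F$ has nonzero derivative with respect to $\eta$, and if $f(y) = 0$ then $\eta \circ \mathrm{d}f_y \neq 0$ by transversality.

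The complement $\widehat{Y} \setminus D$ is isomorphic to $\{ F = 1 \}$, which is a bundle of affine spaces of dimension $r-1$ over $Y \setminus X$. The trace map of this bundle identifies the compactly supported cohomologies of the two varieties, up to a twist and a shift by $2r-2$, and commutes with the automorphisms. So
$$ \chi(\widehat{Y} \setminus D, \widehat{\sigma}) = \chi(Y \setminus X, \sigma). $$

By Theorem \ref{th_log}, it suffices to show that $\widehat{Y}_{\widehat{\sigma},D} = \PP^\vee(\cF_\sigma)$. Choose a section $\iota$ of $Y^\circ \to \widehat{Y}$ near a fixed point. Then $z = F \circ \iota$ is a local equation of $D$, and $\tau(\iota(x)) = \varepsilon(x) \, \iota(\widehat{\sigma} x)$ for a unit $\varepsilon$. Applying $F$ gives $z = \varepsilon \cdot \widehat{\sigma}^* z$. The logarithmic fixed scheme is therefore defined by $\widehat{\sigma} x = x$ and $\varepsilon(x) = 1$, that is, by $\tau(\iota(x)) = \iota(x)$. These are the equations $\sigma y = y$ and $\eta \circ (\phi_y - 1) = 0$ of $\PP^\vee(\cF_\sigma)$.
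\end{proof}

\subsection*{Complete intersections}

Let $\PP = \PP(V)$ be the space of lines in a vector space $V$ of dimension $N$. Let $X \subset \PP$ be a smooth complete intersection of multidegree $\dd = (d_1, \ldots, d_r)$, with $1 \leq r < N$. Write its equations as a column vector $f = (f_1, \ldots, f_r)$. They minimally generate the homogeneous ideal $I$ of $X$.

Suppose that $g \in \GL(V)$ induces an automorphism $\sigma$ of $X$. Then $f \circ g$ is another minimal system of generators of $I$, so that
\begin{equation} \label{matrix_A}
f(gv) = A(v) f(v)
\end{equation}
for a matrix $A$ whose $(i,j)$-entry is a form of degree $d_i - d_j$. Grouping the equations by degree makes $A$ block triangular. Its diagonal blocks $A_e$ are constant and invertible, since they describe the action of $g$ on the degree $e$ part of $I/\mm I$, where $\mm$ is the irrelevant ideal. Hence $A^{-1}$ defines an isomorphism $\phi$ as above for the bundle $\cF = \bigoplus_i \OO(d_i)$, and the section $f$ is invariant.

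Put $\lambda^{\dd} \df \diag(\lambda^{d_1}, \ldots, \lambda^{d_r})$. In coordinates, $Y^\circ$ consists of the pairs formed by a nonzero vector $v \in V$ and a nonzero row vector $\eta \in K^r$, modulo the relation $(v, \eta) \sim (\lambda v, \eta \lambda^{-\dd})$, and $\tau(v,\eta) = (gv, \eta A(v)^{-1})$. Consider the subscheme
\begin{equation} \label{scheme_Z}
Z(g,A) \df \big\{ ([v,\eta], \lambda) \in \widehat{Y} \times \Gm \ \big| \ gv = \lambda v, \ \ \eta \lambda^{-\dd} A(v) = \eta \big\}.
\end{equation}
The equation $gv = \lambda v$ expresses $\lambda$ as a regular function on the fixed scheme of $\PP$. So the first projection maps $Z(g,A)$ isomorphically onto $\PP^\vee(\cF_\sigma)$. Since $\sigma$ acts trivially on the cohomology of $\PP$, we have $\chi(\PP,\sigma) = N$, and Theorem \ref{th_zero} takes the following form.

\begin{corollary} \label{cor_general}
For every linear automorphism $\sigma$ of a smooth complete intersection $X$,
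$$ \chi(X,\sigma) = N - \int (1+\xi)^{-1} \cap c_* \big( Z(g,A) \big). $$
\end{corollary}

\subsection*{Layered schemes}

To evaluate this integral we show that, for a certain kind of non-reduced scheme, the canonical class is that of a disjoint union of smooth varieties.

\begin{lemma} \label{lemma_layers}
Let $M$ be a smooth projective variety. Let $M_1 \supseteq M_2 \supseteq \cdots$ be smooth closed subvarieties, each connected or empty, with $M_j = \varnothing$ for large $j$. Let $t$ be the coordinate of $\Aff^1$, and let $Z \subset M \times \Aff^1$ be defined by the ideal
$$ \cI_{M_1} + t \, \cI_{M_2} + t^2 \, \cI_{M_3} + \cdots. $$
Then $Z_{\mathrm{red}} = M_1 \times \{0\}$, and in the Chow group of $M_1$ we have
$$ c_*(Z) = \sum_{j \geq 1} c(T_{M_j}) \cap [M_j]. $$
\end{lemma}

\begin{proof}
The ideal contains a power of $t$, which gives the first claim. For the second, we argue by induction on the number of nonempty $M_j$. If there are none, $Z$ is empty. Otherwise $Z$ is contained in $M_1 \times \Aff^1$, and by (F1) we may replace $M$ by $M_1$. Then $\cI_{M_1} = 0$, so $\cI_Z = t \, \cI_{Z'}$, where $Z'$ is the scheme attached to the sequence $M_2 \supseteq M_3 \supseteq \cdots$. The divisor $t = 0$ is principal, so (F3) gives
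$$ s(Z, M_1 \times \Aff^1) = [M_1] + s(Z', M_1 \times \Aff^1). $$
Capping with $c(T_{M_1})$ yields $c_*(Z) = c(T_{M_1}) \cap [M_1] + c_*(Z')$, and the induction hypothesis applies to $Z'$.
\end{proof}

\subsection*{Main formula}

We say that the pair $(X,\sigma)$ is \emph{split} if the equations can be chosen so that the matrix $A$ of (\ref{matrix_A}) is block diagonal. Equivalently, $\mm I$ has a graded $g$-stable complement in $I$. This always holds if $d_1 = \cdots = d_r$, and also if $g$ is diagonalizable. For $\alpha \in K^\times$ and $j \geq 1$, define
\begin{align*}
m_{\alpha,j} &\df \# \{ \text{Jordan blocks of $g$ with eigenvalue $\alpha$ and size} \geq j \}, \\
r_{e,\alpha,j} &\df \# \{ \text{Jordan blocks of $A_e$ with eigenvalue $\alpha^e$ and size} \geq j/q(e) \}.
\end{align*}
As usual, $[x^m]\{\Phi\}$ is the coefficient of $x^m$ in a power series $\Phi$.

\begin{theorem} \label{main_formula}
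If $(X,\sigma)$ is split, then
$$ \chi(X,\sigma) = \sum_{\alpha \in K^\times} \sum_{j \geq 1} \, [x^{m_{\alpha,j} - 1}] \bigg\{ (1+x)^{m_{\alpha,j}} \prod_e \Big( \frac{ex}{1 + ex} \Big)^{r_{e,\alpha,j}} \bigg\}. $$
\end{theorem}

The term of index $(\alpha,j)$ is the Euler characteristic of a smooth complete intersection $X_{\alpha,j} \subset \PP^{m_{\alpha,j}-1}$ having $r_{e,\alpha,j}$ equations of degree $e$ for each $e$. This variety is empty if there are at least $m_{\alpha,j}$ equations. Thus $\sigma$ behaves as if its fixed locus were the disjoint union of the $X_{\alpha,j}$.

\begin{proof}
Write $\eta = (\eta_e)$ according to the degrees of the equations. Since $A$ is block diagonal, the equations (\ref{scheme_Z}) become
$$ (g - \lambda) v = 0, \qquad \eta_e (A_e - \lambda^e) = 0 \quad \text{for all } e. $$
So $Z(g,A)$ is a disjoint union of schemes $Z_\alpha$, indexed by the eigenvalues $\alpha$ of $g$, with $\lambda - \alpha$ nilpotent on $Z_\alpha$. Fix $\alpha$, put $t = \lambda - \alpha$, and work over the discrete valuation ring $R = K[t]_{(t)}$.

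Let $J$ be a Jordan block of size $a$ with eigenvalue $\beta$, and let $u \in R$. The matrix $J - u$ has determinant $(\beta - u)^a$, and one of its minors of size $a - 1$ equals $1$. Its Smith normal form is therefore $\diag(1, \ldots, 1, (\beta - u)^a)$. Moreover, if $e = q(e) e'$, then
$$ \lambda^e - \alpha^e = (\lambda^{e'} - \alpha^{e'})^{q(e)} $$
has valuation $q(e)$. It follows that there are invertible matrices $P, Q, P_e, Q_e$ over $R$ for which $P(g - \lambda)Q$ and $P_e(A_e - \lambda^e)Q_e$ are diagonal, with powers of $t$ on the diagonal. The positive exponents for $g$ are the sizes of its blocks with eigenvalue $\alpha$. The positive exponents for $A_e$ are $q(e)$ times the sizes of its blocks with eigenvalue $\alpha^e$.

The substitution $(v, \eta_e) \mapsto (Qv, \eta_e P_e)$ does not mix different degrees. It thus defines an automorphism of $\widehat{Y} \times \Spec R$, and this automorphism preserves $\OO_{\widehat{Y}}(1)$. In the new coordinates, $Z_\alpha$ is defined by
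$$ t^{a_i} v_i = 0 \quad (1 \leq i \leq N), \qquad t^{b_k} \eta_k = 0 \quad (1 \leq k \leq r), $$
where the $a_i, b_k \geq 0$ are the exponents just described. This is the scheme of Lemma \ref{lemma_layers} for $M = \widehat{Y}$ and
$$ M_j = \{ v_i = 0 \text{ whenever } a_i < j, \ \ \eta_k = 0 \text{ whenever } b_k < j \}. $$
Exactly $m_{\alpha,j}$ of the $a_i$ are at least $j$, and exactly $r_{e,\alpha,j}$ of the $b_k$ with $d_k = e$ are at least $j$. Hence $M_j$ is the projective bundle $\PP^\vee \big( \bigoplus_e \OO(e)^{r_{e,\alpha,j}} \big)$ over $\PP^{m_{\alpha,j}-1}$, and $\xi$ restricts to its tautological class.

If $M_j$ is nonempty, apply Theorem \ref{th_zero} to the identity of $\PP^{m_{\alpha,j}-1}$ and a general section of this vector bundle, which is transversal by Bertini's theorem. We obtain
$$ \int (1+\xi)^{-1} c(T_{M_j}) \cap [M_j] = m_{\alpha,j} - \chi(X_{\alpha,j}). $$
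This also holds if $M_j$ is empty, since then $X_{\alpha,j} = \PP^{m_{\alpha,j}-1}$ and both sides vanish. As $\sum_{\alpha,j} m_{\alpha,j} = N$, Corollary \ref{cor_general} and Lemma \ref{lemma_layers} give $\chi(X,\sigma) = \sum_{\alpha,j} \chi(X_{\alpha,j})$. Finally, $\chi(X_{\alpha,j})$ is the degree of the top Chern class of $X_{\alpha,j}$, which is the coefficient in the statement.
\end{proof}

\subsection*{Non-split pairs}

The numbers $m_{\alpha,j}$ and $r_{e,\alpha,j}$ make sense for every pair. However, no formula involving only these numbers can replace Corollary \ref{cor_general} in general.

\begin{proposition} \label{prop_K3}
Let $p = 2$, and let $\sigma$ be the involution of $\PP^4$ induced by
$$ g(x_1, y_1, x_2, y_2, z) = (x_1, \, y_1 + x_1, \, x_2, \, y_2 + x_2, \, z). $$
There are two $\sigma$-stable smooth complete intersections $X'$ and $X''$ of multidegree $(2,3)$, both with $A_2 = A_3 = 1$, such that $\chi(X',\sigma) = 8$ and $\chi(X'',\sigma) = 2$.
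\end{proposition}

\begin{proof}
Put $y_i' = y_i + x_i$, so that $g$ exchanges $y_i$ and $y_i'$. Choose $a \in K \setminus \FF_4$ and define $X'$ by the invariant equations
$$ y_1 y_1' + a y_2 y_2' = 0, \qquad y_1^3 + y_1'^3 + y_2^3 + y_2'^3 + z^3 = 0. $$
In the coordinates $(y_1, y_1', y_2, y_2', z)$ the gradients are $(y_1', y_1, a y_2', a y_2, 0)$ and $(y_1^2, y_1'^2, y_2^2, y_2'^2, z^2)$, and neither vanishes on $X'$. At a singular point we could rescale the coordinates to make them equal. This would force $z = 0$, $y_1 y_1' \in \{0,1\}$ and $y_2 y_2' \in \{0, a^2\}$, the two products being not both zero. The quadric would then take one of the values $1$, $a^3$, $1 + a^3$, none of which is zero. So $X'$ is smooth.

The pair $(X',\sigma)$ is split, with $m_{1,1} = 3$, $m_{1,2} = 2$, $q(2) = 2$ and $q(3) = 1$. Thus $X'_{1,1}$ has multidegree $(2,3)$ in $\PP^2$, and $X'_{1,2}$ has degree $2$ in $\PP^1$. Theorem \ref{main_formula} gives $\chi(X',\sigma) = 6 + 2 = 8$.

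Next define $X''$ by
$$ f_1 = x_1 y_2 + x_2 y_1, \qquad f_2 = z^3 + z y_1' y_2 + x_1 y_1 y_1' + x_2 y_2 y_2' + x_1^3. $$
Here $f_1 \circ g = f_1$ and $f_2 \circ g = f_2 + z f_1$. The quadric $f_1 = 0$ is a cone over $\PP^1 \times \PP^1$ whose vertex is not on $X''$. Parametrizing it by $x_i = s_i u$ and $y_i = s_i w$, we get
$$ f_2 = z^3 + z s_1 s_2 \, w(w+u) + (s_1^3 + s_2^3) \, uw(w+u) + s_1^3 u^3. $$

In the chart $u = 1$ this reads $(w^2 + w) P + Q$, where $P = z s_1 s_2 + s_1^3 + s_2^3$ and $Q = z^3 + s_1^3$. The derivative with respect to $w$ is $P$. A singular point would therefore give a point where the plane cubics $P = 0$ and $Q = 0$ fail to meet transversally. But they meet in the nine distinct points $(s_1 : s_2 : z) = (1 : s : \omega)$ with $\omega^3 = 1$ and $s^3 + \omega s + 1 = 0$.

The remaining points form the fiber $C = \{u = 0\}$ of the morphism $(u : w): X'' \to \PP^1$. In the chart $w = 1$, this fiber is the plane curve $z(z^2 + s_1 s_2) = 0$. Its only singularities are the two points $z = s_1 s_2 = 0$, and there $\partial f_2 / \partial u = s_1^3 + s_2^3 \neq 0$. So $X''$ is smooth. It is a K3 surface.

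The involution has no fixed point with $u \neq 0$. In the chart $w = 1$ it fixes $(s_1 : s_2)$ and sends $(u,z)$ to $(u/(1+u), z/(1+u))$. The fixed scheme thus has ideal $u \cdot (u,z)$. In other words, it is the Cartier divisor $\Theta = C + L$, where $L \subset C$ is the line $u = z = 0$. We have $C^2 = C \cdot L = 0$ and $L^2 = -2$, and the canonical divisor is trivial. Theorem \ref{th_log} with $D = \varnothing$ gives
$$ \chi(X'',\sigma) = \int c(T_{X''}) \cap (\Theta - \Theta^2) = -\Theta^2 = 2. \qedhere $$
\end{proof}

\section{Smooth projective hypersurfaces}

For a hypersurface every pair is split, so the main formula applies without restriction.

\subsection*{Traces on primitive cohomology}

Let $X \subset \PP = \PP(V)$ be a smooth hypersurface of dimension $n \geq 1$, defined by a form $f$ of degree $d$. Let $\Lin(X)$ be the group of projective transformations preserving $X$. For $d \geq 3$ this group is finite, and it is the full automorphism group unless $(n,d)$ is $(1,3)$ or $(2,4)$ \cite[Th.~3.1]{Benoist}. Since $K$ is algebraically closed, every $\sigma \in \Lin(X)$ has a representative $g$ with $f \circ g = f$.

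Let $\h^n_\prim(X)$ be the cokernel of $\h^n(\PP) \to \h^n(X)$. By the weak Lefschetz theorem and Poincar\'e duality, the rest of the cohomology is spanned by the powers of the hyperplane class. Hence
\begin{equation} \label{prim}
\chi(X,\sigma) = n + 1 + (-1)^n \tr(\sigma^*, \h^n_\prim(X)).
\end{equation}

\begin{theorem} \label{th_main}
Let $X$ be a smooth hypersurface of dimension $n \geq 1$ and degree $d$ over an algebraically closed field of any characteristic. Let $\sigma \in \Lin(X)$, and let $g$ be a representative of $\sigma$ that fixes the equation of $X$. Then
$$ \tr(\sigma^*, \h^n_\prim(X)) = \frac{(-1)^n}{d} \sum_{\alpha^d = 1} \, \sum_{j=1}^{q(d)} \, (1-d)^{m_{\alpha,j}}, $$
where $\alpha$ runs over the distinct $d$-th roots of unity in $K$, and
$$ m_{\alpha,j} = \dim \Ker (g - \alpha)^j - \dim \Ker (g - \alpha)^{j-1}. $$
\end{theorem}

\begin{proof}
We apply Theorem \ref{main_formula} with $A_d = 1$. We have $r_{d,\alpha,j} = 1$ for the $d$ pairs $(\alpha,j)$ with $\alpha^d = 1$ and $j \leq q(d)$, and $r_{d,\alpha,j} = 0$ for all other pairs. A pair of the second kind contributes $m_{\alpha,j}$. Writing $m = m_{\alpha,j}$, a pair of the first kind contributes
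$$ [x^{m-1}] \Big\{ (1+x)^m \Big( 1 - \frac{1}{1 + dx} \Big) \Big\} = m - \sum_{i=1}^m \binom{m}{i} (-d)^{i-1} = m + \frac{(1-d)^m - 1}{d}. $$
The $m_{\alpha,j}$ add up to $n+2$, so
$$ \chi(X,\sigma) = n + 2 - 1 + \frac{1}{d} \sum_{\alpha^d = 1} \sum_{j=1}^{q(d)} (1-d)^{m_{\alpha,j}}. $$
Comparison with (\ref{prim}) completes the proof.
\end{proof}

When the degree is invertible in $K$, only the eigenspaces matter.

\begin{corollary} \label{cor_nice}
If $p \nmid d$, then for every $\sigma \in \Lin(X)$, tame or wild,
$$ \tr(\sigma^*, \h^n_\prim(X)) = \frac{(-1)^n}{d} \sum_{\alpha^d = 1} (1-d)^{\dim \Ker (g - \alpha)}. $$
\end{corollary}

When $p \mid d$, the deeper layers are really needed. For instance, in characteristic $2$ the Klein quartic has the smooth model
\begin{equation} \label{Klein}
x^4 + y^4 + z^4 + x^2 y^2 + y^2 z^2 + z^2 x^2 + xyz(x+y+z) = 0,
\end{equation}
whose equation is invariant under $\GL_3(\FF_2)$ (see \cite{Elkies}). The sequence $(m_{1,1}, \ldots, m_{1,4})$ is $(2,1,0,0)$ for an involution and $(1,1,1,0)$ for an element of order $4$. The traces on $\h^1$ are therefore
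$$ -\tfrac{1}{4}(9 - 3 + 1 + 1) = -2 \qquad \text{and} \qquad -\tfrac{1}{4}(-3 - 3 - 3 + 1) = 2. $$
As expected, these are the values of the sum of the two irreducible characters of degree $3$.

\subsection*{Smooth symmetric hypersurfaces}

The character found in \cite[\S 2]{Chenevert} for the permutation action of the symmetric group turns out to be valid in every characteristic. Let $c_e(\sigma)$ be the number of cycles of a permutation $\sigma$ with length divisible by $e$, and let $\varphi$ be Euler's function.

\begin{corollary} \label{cor_sym}
If $X$ is defined by a symmetric form in $n+2$ variables, then for all $p$ and all $\sigma \in S_{n+2}$,
$$ \tr(\sigma^*, \h^n_\prim(X)) = \frac{(-1)^n}{d} \sum_{e \mid d} \varphi(e) (1-d)^{c_e(\sigma)}. $$
\end{corollary}

\begin{proof}
We may assume $p > 0$, the other case being the one treated in \cite{Chenevert}. A cycle of length $k$ acts as $T$ does on $K[T]/(T^k - 1)$. It contributes one block of size $q(k)$ for each $\alpha$ with $\alpha^k = 1$. To a pair $(\alpha,j)$ attach the integer $e = e' p^b$, where $e'$ is the order of $\alpha$ and $p^b$ is the least power of $p$ with $p^b \geq j$. Then $m_{\alpha,j} = c_e(\sigma)$. As $(\alpha,j)$ runs over the pairs of Theorem \ref{th_main}, each divisor $e$ of $d$ occurs $\varphi(e')\varphi(p^b) = \varphi(e)$ times.
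\end{proof}

\subsection*{The Hodge pieces}

Over $\CC$, the character of $\Lin(X)$ on $\h^n_\prim(X)$ is a sum of characters whose degrees are the primitive Hodge numbers, and \cite[Th.~2.2]{Chenevert} computes each summand. No such decomposition exists in general in characteristic $p$. Indeed, if $d - 1$ is a power of $p$, the Fermat form of degree $d$ is invariant under the finite unitary group $\U_{n+2}(d-1)$. By a theorem of Tate and Thompson, this group acts irreducibly on $\h^n_\prim(X)$ (see \cite{HM}). Yet for $n = 1$ and $d \geq 3$, say, there are two nonzero Hodge numbers.

\section{A divisibility theorem}

In this section $n \geq 1$, $d \geq 3$ and $p \nmid d$. We keep the notation $X$, $f$, $V$ of the previous section and put $N = n + 2$.

\begin{theorem} \label{th_order}
The order of $\Lin(X)$ divides
$$ \frac{1}{d} \prod_{i=1}^{N} (d-1)^{i-1} \big( (d-1)^i - (-1)^i \big). $$
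\end{theorem}

If $d-1$ is a power of $p$, the product is the order of $\U_N(d-1)$, so the Fermat hypersurface attains the bound.

\subsection*{A character with few values}

Let $G \subset \GL(V)$ be the stabilizer of $f$. It is an extension of $\Lin(X)$ by the group of $d$-th roots of unity, hence a finite group of order $d \cdot |\Lin(X)|$.

\begin{proposition} \label{prop_theta}
The class function $\theta(g) \df (1-d)^{\dim \Ker(g-1)}$ is $(-1)^n$ times a character of $G$.
\end{proposition}

\begin{proof}
Since $p \nmid d$, Euler's identity shows that the gradient of $f$ vanishes only at the origin. The hypersurface $\widetilde{X} \subset \PP(V \oplus K)$ defined by $f(v) = w^d$ is therefore smooth, and $g \in G$ acts on it through $g \oplus 1$. The eigenspaces of $g \oplus 1$ and of $g$ have the same dimensions, except that for $\alpha = 1$ the dimension goes up by one. Corollary \ref{cor_nice}, applied to $X$ and to $\widetilde{X}$, gives
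$$ \tr \big( g^*, \h^n_\prim(X) \oplus \h^{n+1}_\prim(\widetilde{X}) \big) = \frac{(-1)^n}{d} \big( \theta(g) - (1-d) \theta(g) \big) = (-1)^n \theta(g). \qedhere $$
\end{proof}

\subsection*{The order of the group}

We conclude with a classical argument of Blichfeldt \cite{Blichfeldt}.

\begin{proof}[Proof of Theorem \ref{th_order}]
By Proposition \ref{prop_theta}, the class function
$$ \psi \df \prod_{i=0}^{N-1} \big( \theta - (1-d)^i \big) $$
is a virtual character of $G$. It vanishes at every $g \neq 1$, because $\dim \Ker(g-1) < N$ for such $g$. Its inner product with the trivial character is thus $\psi(1)/|G|$, and this must be an integer. Finally,
$$ |\psi(1)| = \prod_{i=0}^{N-1} \big| (1-d)^N - (1-d)^i \big| = \prod_{i=1}^{N} (d-1)^{i-1} \big( (d-1)^i - (-1)^i \big). \qedhere $$
\end{proof}

We do not know whether Theorem \ref{th_order} remains true when $p \mid d$. Proposition \ref{prop_theta} does not. For the curve (\ref{Klein}), the values of $\theta$ on a dihedral subgroup of order $8$ add up to $-27 + 5 \cdot 9 - 2 \cdot 3 = 12$, which is not divisible by $8$.

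\end{document}
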